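\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{mathrsfs}

\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand*{\cbb}{\mathbb C}
\newcommand*{\dbb}{\mathbb D}
\newcommand*{\nbb}{\mathbb N}
\newcommand*{\rbb}{\mathbb R}
\newcommand*{\hh}{\mathcal H}
\newcommand*{\kk}{\mathcal K}
\newcommand*{\cc}{\mathcal C}
\newcommand*{\mm}{\mathscr M}
\newcommand*{\one}{\mathbf 1}
\newcommand*{\D}{\,\mathrm d}
\newcommand*{\dz}[1]{\mathcal D(#1)}
\newcommand*{\is}[2]{\langle#1,#2\rangle}
\newcommand*{\tr}[1]{^{\langle#1\rangle}}
\newcommand*{\Le}{\leqslant}
\newcommand*{\Ge}{\geqslant}

\begin{document}
\title[Thomson's theorem for unbounded operators]
{Thomson's theorem for unbounded cyclic subnormal operators}
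\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thomson's structure theorem for the closure of the polynomials in
$L^t(\mu)$, $1\Le t<\infty$, is extended from compactly supported
measures to all planar measures with finite moments. The proof is based
on truncations of annihilating measures and on a consistent system of
local functional calculi. The polynomials are shown to be dense unless
there are analytic bounded point evaluations, and the measures for which
both happen are shown to be discrete. M.~Riesz's density criterion is
carried over from the line to the plane. Every closed cyclic subnormal
operator is proved to be the orthogonal sum of a normal operator and of
multiplication operators in Hilbert spaces of holomorphic functions on
disjoint simply connected domains. Its commutant is computed.
\end{abstract}
\maketitle

\section{Introduction}
A bounded cyclic subnormal operator can be represented as multiplication
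by $z$ on $P^2(\mu)$, the closure of the polynomials in $L^2(\mu)$, where
$\mu$ is a compactly supported measure on $\cbb$ (see \cite{con}). For a
long time it was unknown whether $P^2(\mu)\neq L^2(\mu)$ forces the
existence of a bounded point evaluation (see \cite{br79,trent} for early
work). Thomson \cite{th} proved that it does. He also decomposed
$P^t(\mu)$, $1\Le t<\infty$, into a full $L^t$-space and spaces of
holomorphic functions on simply connected domains. His theorem has been
reproved by means of analytic capacity (cf.\ \cite{br06,ars}) and
extended to rational approximation (cf.\ \cite{c-e,br08,c-y}). Its
existence part has been transferred to rational curves \cite{b-p} and,
very recently, to Stein curves \cite{stein}. In all of these results the
measure has compact support.

Unbounded cyclic subnormal operators correspond in the same way to
measures with finite moments and unbounded support. The best known of
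them, the creation operator, acts as multiplication by $z$ in the
Segal--Bargmann space. The existence of such analytic models is a central
theme of the paper \cite{StSz} by Stochel and Szafraniec (see also the
survey \cite{sz}). To build a model one needs enough eigenvectors of the
adjoint, that is, enough bounded point evaluations. As far as we know, it
has remained an open problem whether a non-normal closed cyclic subnormal
operator must have any, and whether Thomson's decomposition survives
without compactness. For measures on the real line the matter was settled
by M.~Riesz \cite{riesz} and Mergelyan \cite{mer}. In this paper we solve
the problem for all planar measures with finite moments.

The real line already shows where the difficulties lie. If $\mu$ solves
an indeterminate Hamburger moment problem, then every point of $\cbb$ is
a bounded point evaluation. Yet the polynomials are dense in the
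$L^2$-space of each compactly supported restriction of $\mu$, so cutting
$\mu$ off destroys all the information. If $\mu$ is moreover N-extremal,
then $P^2(\mu)=L^2(\mu)$, so Thomson's theorem cannot remain true word
for word. Finally, $P^t(\mu)$ is no longer a module over the polynomials,
and it may contain no bounded functions other than constants.

Our strategy has a parallel in the work of Budzy\'nski, Jab{\l}o\'nski, Jung
and Stochel on unbounded weighted shifts on directed trees. In the proof
of \cite[Theorem 5.2.1]{bjjs} they truncate a consistent system of
measures, correct the truncations so that the linear relations defining
consistency still hold, apply a theorem on bounded operators, and pass to
the limit in all moments. We carry out similar steps for annihilating
measures, the relation to be preserved being orthogonality to the
polynomials (see Proposition \ref{trunc}). The correction is supplied by
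Vitushkin's localization operator (cf.\ \cite{gam}). As in the work of
Brennan and Thomson, we use Cauchy transforms of annihilators as weights,
and as in \cite{c-y} we work with a dense sequence of annihilators. This
leads to a single measure $\rho$ whose restrictions to discs, unlike
those of $\mu$, retain the point evaluations of $P^t(\mu)$ and detect its
multipliers (see Proposition \ref{dom}). Thomson's theorem, applied with
exponent $1$ to these restrictions, gives a consistent system of
functional calculi, and the structure of $P^t(\mu)$ is read off from its
limit.

The main result is Theorem \ref{main}. It decomposes $P^t(\mu)$ for every
measure with finite moments. Together with Theorem \ref{hinf}, it shows
that all the assertions of Thomson's theorem remain valid unless the
point evaluations are locally uniformly bounded on the whole plane. In
that remaining case $P^t(\mu)$ is a space of entire functions, and it
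either does not split or is the full $L^t$-space of a discrete measure
(see Proposition \ref{entire}). A necessary and sufficient condition for
the density of polynomials follows (see Corollary \ref{riesz}).

For operators there is no exceptional case. Theorem \ref{model} says that
every closed cyclic subnormal operator is the orthogonal sum of a normal
operator and of irreducible operators which have analytic models. Section
\ref{exs} contains examples showing that the results are sharp.

\section{Preliminaries}
\subsection{Notation and terminology}
We put $\nbb=\{1,2,\ldots\}$, $D_R=\{z\in\cbb\colon|z|<R\}$ and
$\dbb=D_1$. Planar Lebesgue measure is denoted by $m$ and the
characteristic function of a set $E$ by $\one_E$. The letters $p$ and $q$
always stand for polynomials in $z$. We write $H^\infty(G)$ for the
algebra of bounded holomorphic functions on an open set $G$. A bounded
sequence in $H^\infty(G)$ converges weak$^*$ if and only if it converges
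pointwise.

Set $\omega(z)=1+|z|$. Let $\mm$ be the class of positive Borel measures
$\mu$ on $\cbb$ such that $\int\omega^n\D\mu<\infty$ for all $n\in\nbb$.
Throughout, $1\Le t<\infty$ and $t'$ is the conjugate exponent. For
$\mu\in\mm$, the norm of $L^t(\mu)$ is denoted by $\|\cdot\|_{t,\mu}$,
and $P^t(\mu)$ is the closure of the polynomials in $L^t(\mu)$. We
abbreviate
\begin{align*}
\mu^+=\omega^t\mu,\qquad \mu^-=\omega^{-t}\mu.
\end{align*}
If $E$ is a Borel set, then $L^t(\mu|_E)$ is identified with the space of
members of $L^t(\mu)$ that vanish off $E$. Direct sums of such spaces are
$\ell^t$-sums.

A densely defined operator $S$ in a complex Hilbert space is {\em
subnormal} if it has a normal extension in a possibly larger Hilbert
space. As in \cite{StSz,bjjs}, $S$ is {\em cyclic} if there is
$e\in\bigcap_n\dz{S^n}$ such that the vectors $p(S)e$ form a core of $S$.
The {\em commutant} of $S$ consists of all bounded everywhere defined
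operators $A$ with $AS\subseteq SA$. We call $S$ {\em irreducible} if its
commutant contains no orthogonal projection other than $0$ and the
identity. The set of eigenvalues of $S$ is denoted by $\sigma_p(S)$.

\subsection{Bounded point evaluations}
Let $\mu\in\mm$. A point $\lambda\in\cbb$ is a {\em bounded point
evaluation} for $P^t(\mu)$ if $|p(\lambda)|\Le C\|p\|_{t,\mu}$ for some
$C$ and all $p$. It is an {\em analytic} one if the same $C$ serves for
all points of a neighbourhood of $\lambda$. The open set of analytic
bounded point evaluations is denoted by $\varOmega_t(\mu)$. By the
maximum principle, it contains the interior of each Jordan curve lying in
it. Hence its components are simply connected.

If $p_n\to f$ in $L^t(\mu)$, then $p_n$ converges locally uniformly on
$\varOmega_t(\mu)$ to a holomorphic function $\hat f$ which depends only
on $f$. We call $\hat f$ the {\em evaluation} of $f$. Passing to a
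subsequence that converges almost everywhere, we get
\begin{align}\label{ae}
f=\hat f\quad\text{a.e.\ $[\mu]$ on }\varOmega_t(\mu),\qquad f\in P^t(\mu).
\end{align}
The next three lemmas are elementary.

\begin{lem}\label{div}
If $\mu\in\mm$ and $\lambda\in\varOmega_t(\mu)$, then the map
$p\mapsto(p-p(\lambda))/(z-\lambda)$ extends to a bounded operator
$Q_\lambda$ on $P^t(\mu)$, and
\begin{align*}
(z-\lambda)Q_\lambda f=f-\hat f(\lambda),\qquad
(z-\lambda)\widehat{Q_\lambda f}=\hat f-\hat f(\lambda),
\qquad f\in P^t(\mu).
\end{align*}
\end{lem}
\begin{proof}
Take a closed disc $B$ with centre $\lambda$ and radius $r$ on which
$|p|\Le C\|p\|_{t,\mu}$ for all $p$. Put $q=(p-p(\lambda))/(z-\lambda)$.
Then $|q|\Le(|p|+C\|p\|_{t,\mu})/r$ off $B$, and $|q|\Le2C\|p\|_{t,\mu}/r$
on $B$ by the maximum principle. This proves boundedness. The identities
follow by passing to the limit.
\end{proof}

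\begin{lem}\label{split}
Let $\mu\in\mm$, let $E$ be a Borel set and let $G$ be an open subset of
$\varOmega_t(\mu)$. Suppose that $\one_Ef\in P^t(\mu)$ and
$\widehat{\one_Ef}=\one_G\hat f$ for all $f\in P^t(\mu)$. Then
$P^t(\mu|_E)=\one_EP^t(\mu)$ and $\varOmega_t(\mu|_E)=G$. The evaluations
of a member of $P^t(\mu|_E)$ with respect to $\mu|_E$ and $\mu$ agree on
$G$.
\end{lem}
\begin{proof}
The space $\one_EP^t(\mu)$ is closed and the functions $\one_Ep$ are
dense in it, so it equals $P^t(\mu|_E)$. Since $p=\widehat{\one_Ep}$ on
$G$, we have $G\subseteq\varOmega_t(\mu|_E)$, and the two evaluations
agree on $G$. Let $\lambda\in\varOmega_t(\mu|_E)\subseteq\varOmega_t(\mu)$
and choose $p_n\to\one_E$ in $L^t(\mu)$. Then
$p_n(\lambda)\to\one_G(\lambda)$. On the other hand $p_n-1\to0$ in
$L^t(\mu|_E)$, so $p_n(\lambda)\to1$. Thus $\lambda\in G$.
\end{proof}

\begin{lem}\label{nond}
If $\mu\in\mm$ and $\varOmega_t(\mu^-)\neq\varnothing$, then
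$P^t(\mu)\neq L^t(\mu)$.
\end{lem}
\begin{proof}
Pick $\lambda\in\varOmega_t(\mu^-)$ with $\mu(\{\lambda\})=0$. By the
Hahn--Banach theorem there is a nonzero $k\in L^{t'}(\mu)$ such that
$p(\lambda)=\int pk\omega^{-1}\D\mu$ for all $p$. Then
$(z-\lambda)k\omega^{-1}$ is a nonzero member of $L^{t'}(\mu)$ which
annihilates the polynomials.
\end{proof}

\subsection{Compactly supported measures}
We need Thomson's theorem only for $t=1$. The formulation below follows
\cite[Theorem I]{c-y}. The index set $J\subseteq\nbb$ may be empty.

\begin{thm}[Thomson \cite{th}]\label{thomson}
Let $\sigma\in\mm$ have compact support. Then there is a Borel partition
$\{X_j\}_{j\in J\cup\{0\}}$ of $\cbb$ such that
\begin{align*}
P^1(\sigma)=L^1(\sigma|_{X_0})\oplus\bigoplus_{j\in J}P^1(\sigma|_{X_j})
\end{align*}
and, for each $j\in J$, the set $V_j:=\varOmega_1(\sigma|_{X_j})$ is a
bounded simply connected domain, $X_j\subseteq\overline{V_j}$, and
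evaluation is an isometric algebra isomorphism and a weak$^*$
homeomorphism of $P^1(\sigma|_{X_j})\cap L^\infty(\sigma|_{X_j})$ onto
$H^\infty(V_j)$.
\end{thm}

The following consequences are known. We derive them here so that nothing
beyond the above statement is used.

\begin{lem}\label{comp}
In the situation of Theorem \ref{thomson}, put $U=\varOmega_1(\sigma)$
and $X=\bigcup_{j\in J}X_j$. Then the following assertions hold{\em :}
\begin{enumerate}
\item[(i)] the sets $V_j$, $j\in J$, are the components of $U$,
\item[(ii)] for each $F\in H^\infty(U)$ there is a unique $F^\sigma\in
P^1(\sigma)\cap L^\infty(\sigma)$ which vanishes off $X$ and has
evaluation $F${\em ;} the map $F\mapsto F^\sigma$ is an isometric algebra
homomorphism and $(\one_{V_j})^\sigma=\one_{X_j}$,
\item[(iii)] if $f\in P^1(\sigma)$, then $\hat f=0$ if and only if $f=0$
a.e.\ $[\sigma]$ on $X$,
\item[(iv)] $\sigma$ has no atoms in $X\setminus U$.
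\end{enumerate}
\end{lem}
\begin{proof}
The polynomials are bounded on the support of $\sigma$. Hence two
successive approximations give $fh\in P^1(\sigma)$ and
$\widehat{fh}=\hat f\hat h$ for $f\in P^1(\sigma)\cap L^\infty(\sigma)$
and $h\in P^1(\sigma)$. It follows that the evaluations of the functions
$\one_{X_j}$, $j\in J\cup\{0\}$, are characteristic functions of disjoint
open sets $G_j$ which cover $U$. By Lemma \ref{split},
$G_j=\varOmega_1(\sigma|_{X_j})$. Since $\varOmega_1$ is not affected by
the weight $\omega^{-1}$ when the support is compact, Lemma \ref{nond}
gives $G_0=\varnothing$. This proves (i) and the ``if'' part of (iii).
Adding up the isomorphisms of Theorem \ref{thomson}, we obtain (ii).

For the rest we may assume that $\sigma=\sigma|_{X_j}$ for a single
$j\in J$, so that $U=V_j$. Let $\phi\colon U\to\dbb$ be a conformal
bijection. Put $\psi=\phi^{-1}$ and $u=\phi^\sigma$. The Fej\'er means
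$q_n$ of $\psi$ are uniformly bounded on $\overline\dbb$ and converge to
$\psi$ pointwise on $\dbb$. Therefore $q_n(u)\to z$ weak$^*$ in
$L^\infty(\sigma)$. Consequently $z=\psi(u)\in U$ almost everywhere on
$\{|u|<1\}$, and so $|u|=1$ almost everywhere off $U$. As $u^n\to0$
weak$^*$, assertion (iv) follows.

Consider the closed subspace $\kk=\{h\in P^1(\sigma)\colon\hat h=0\}$. By
\eqref{ae}, its members vanish almost everywhere on $U$. Put
$\lambda=\psi(0)$ and $F=(z-\lambda)/\phi\in H^\infty(U)$. If $h\in\kk$,
then $h_1:=F^\sigma Q_\lambda h$ belongs to $\kk$ and $uh_1=h$, which
means that $h_1=\bar uh$. Thus $\kk$ is invariant under multiplication by
$\overline{q_n(u)}$ and, being weakly closed, under multiplication by
$\bar z$. It is also invariant under multiplication by $z$. By the
Stone--Weierstrass theorem, $\kk$ contains the products of $h$ with all
continuous functions. These products are dense in
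$L^1(\sigma|_{\{h\neq0\}})$. Hence $\one_{\{h\neq0\}}\in\kk\cap
L^\infty(\sigma)=\{0\}$, and (iii) is proved.
\end{proof}

\section{A General Setting for Truncation}
\subsection{Annihilating measures}
A complex Borel measure $\nu$ on $\cbb$ will be called {\em annihilating}
if $|\nu|\in\mm$ and $\int p\D\nu=0$ for all $p$. Its Cauchy transform is
\begin{align*}
\cc\nu(\lambda)=\int\frac{\D\nu(z)}{z-\lambda}.
\end{align*}
The factor $\omega^{-1}$ in the next estimate will later give us control
of the domain of the multiplication operator.

\begin{lem}\label{cauchy}
If $\nu$ is annihilating, then $\cc\nu$ is defined a.e.\ $[m]$ and, for
all $p$ and $R\Ge1$,
\begin{align*}
\int_{D_R}|p\,\cc\nu|\D m\Le6\pi R^2\int\frac{|p|}{\omega}\D|\nu|.
\end{align*}
\end{lem}
\begin{proof}
We have
\begin{align}\label{kernel}
\int_{D_R}\frac{\D m(\lambda)}{|z-\lambda|}\Le\frac{6\pi R^2}{\omega(z)},
\quad z\in\cbb.
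\end{align}
Indeed, if $|z|\Le2R$, then the integral is at most $2\pi R$ and
$\omega(z)\Le3R$. If $|z|>2R$, then $|z-\lambda|\Ge|z|/2\Ge\omega(z)/3$
for $\lambda\in D_R$. By \eqref{kernel} and Tonelli's theorem, the
integral defining $\cc\nu(\lambda)$ converges absolutely for $m$-a.e.\
$\lambda$. For such $\lambda$ we have
$p(\lambda)\,\cc\nu(\lambda)=\int p(z)(z-\lambda)^{-1}\D\nu(z)$, because
$(p-p(\lambda))/(z-\lambda)$ is a polynomial. It remains to integrate
over $D_R$ and to use \eqref{kernel} again.
\end{proof}

\subsection{Corrected truncations}
Fix a smooth function $\chi\colon\cbb\to[0,1]$ which equals $1$ on
$D_{1/2}$ and has compact support in $\dbb$. Put $\chi_R(z)=\chi(z/R)$.
The measure $\chi_R\nu$ is in general not annihilating, and so we define
\begin{align}\label{nuR}
\nu\tr R=\chi_R\,\nu-\frac1\pi(\bar\partial\chi_R)(\cc\nu)\,m,\quad R\Ge1.
\end{align}

\begin{pro}\label{trunc}
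If $\nu$ is annihilating, then each $\nu\tr R$ is an annihilating measure
with compact support in $D_R$, and
\begin{align*}
\lim_{R\to\infty}\int\omega^n\D|\nu-\nu\tr R|=0,\quad n\in\nbb.
\end{align*}
\end{pro}
\begin{proof}
The Cauchy--Green formula for the function $\chi_Rp$ reads
\begin{align*}
\chi_R(z)p(z)=\frac1\pi\int
\frac{p(\lambda)\,\bar\partial\chi_R(\lambda)}{z-\lambda}\D m(\lambda).
\end{align*}
Integrating it with respect to $\nu$ and applying Fubini's theorem, we
get $\int p\D\nu\tr R=0$. Next, $\int\omega^n(1-\chi_R)\D|\nu|\to0$ by
dominated convergence. The function $\bar\partial\chi_R$ is bounded by
$c/R$, where $c=\sup|\bar\partial\chi|$, and it vanishes unless
$R/2\Le|z|\Le R$. Hence Lemma \ref{cauchy} with $p=z^{n+2}$ yields
\begin{align*}
\int\omega^n|\bar\partial\chi_R|\,|\cc\nu|\D m
&\Le\frac cR\,(2R)^n\Big(\frac2R\Big)^{n+2}
\int_{D_R}|z^{n+2}\,\cc\nu|\D m\\
&\Le\frac{6\pi c\,4^{n+1}}R\int|z|^{n+2}\D|\nu|,
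\end{align*}
which tends to $0$.
\end{proof}

\section{Towards the Structure Theorem}
In this section $\mu\in\mm$ and $t$ are fixed,
$\varOmega=\varOmega_t(\mu)$, and $W_i$, $i\in I\subseteq\nbb$, are the
components of $\varOmega$. From now on $R$ runs over $\nbb$.

\subsection{A dominating measure}
We first construct the measure to whose restrictions Thomson's theorem
will be applied.

\begin{pro}\label{dom}
There is a positive Borel measure $\rho\Ge\mu$ on $\cbb$ whose
restrictions $\rho_R=\rho|_{D_R}$ are finite and have the following
properties{\em :}
\begin{enumerate}
\item[(i)] for each $R$ there is $C_R$ such that
$\|p\|_{1,\rho_R}\Le C_R\|p\|_{t,\mu}$ for all $p$,
\item[(ii)] $\varOmega_1(\rho_R)=\varOmega\cap D_R$ for each $R$,
\item[(iii)] if $u$ is a bounded Borel function on $\cbb$ which belongs
to $P^1(\rho_R)$ for every $R$, then $P^t(\mu)$ and $P^t(\mu^+)$ are
invariant under multiplication by $u$,
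\item[(iv)] if $u$ is as in {\em (iii)} and $u=F$ a.e.\ $[\rho]$ on
$\varOmega$ for some $F\in H^\infty(\varOmega)$, then
$\widehat{uf}=F\hat f$ for all $f\in P^t(\mu)$.
\end{enumerate}
\end{pro}
\begin{proof}
Cover $\varOmega$ by at most countably many open discs
$B_1,B_2,\ldots\subseteq\varOmega$ such that $|p|\Le c_n\|p\|_{t,\mu}$ on
$B_n$ for all $p$, and put
\begin{align*}
\tau=\mu+\sum_n\frac{m|_{B_n}}{2^nc_n^t\,m(B_n)}.
\end{align*}
Then $\|p\|_{t,\tau}\Le2\|p\|_{t,\mu}$ for all $p$. In particular,
$\tau\in\mm$.

Let $\mathcal N$ be the set of all $g$ in the closed unit ball of
$L^{t'}(\tau)$ such that $\int\omega pg\D\tau=0$ for all $p$. Since
$L^t(\tau)$ is separable, $\mathcal N$ is compact and metrizable in the
weak$^*$ topology. Choose a weak$^*$ dense sequence $\{g_k\}_{k=1}^\infty$
in $\mathcal N$. By H\"older's inequality, the measures
$\nu_k:=\omega g_k\tau$ are annihilating and
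\begin{align}\label{holder}
\int\frac{|p|}\omega\D|\nu_k|\Le\|p\|_{t,\tau},\quad k\in\nbb.
\end{align}
Multiplication by $\omega$ maps $L^t(\tau^+)$ isometrically onto
$L^t(\tau)$. Thus the Hahn--Banach theorem gives
\begin{align}\label{hb}
P^t(\tau^+)=\Big\{f\in L^t(\tau^+)\colon\int f\D\nu_k=0
\text{ for all }k\in\nbb\Big\}.
\end{align}
Define
\begin{align*}
\rho=\tau+\sum_{k=1}^\infty2^{-k}\big(|\nu_k|+|\cc\nu_k|\,m\big).
\end{align*}

(i) By \eqref{holder} and Lemma \ref{cauchy},
\begin{align*}
\int_{D_R}|p|\D\rho\Le\big(\tau(\cbb)^{1-1/t}+1+R+6\pi R^2\big)
\|p\|_{t,\tau}.
\end{align*}
This proves (i) and the finiteness of $\rho_R$.

(ii) By (i), $\varOmega_1(\rho_R)\subseteq\varOmega$. Testing on powers
of $z$ shows that the open set $\varOmega_1(\rho_R)$ is contained in
$\overline{D_R}$, hence in $D_R$. Conversely, $\rho_R$ dominates a
positive multiple of $m$ on each of the open sets $B_n\cap D_R$. The mean
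value property then gives $B_n\cap D_R\subseteq\varOmega_1(\rho_R)$.

(iii) Fix $p$ and $k$. By \eqref{nuR}, the measure $|\nu_k\tr R|$ is
dominated by a multiple of $\rho_R$. Hence, by Proposition \ref{trunc},
$\nu_k\tr R$ annihilates $P^1(\rho_R)$. As $up\in P^1(\rho_R)$, we get
$\int up\D\nu_k\tr R=0$ for every $R$. The function $|up|$ is bounded by
a multiple of a power of $\omega$. Letting $R\to\infty$ and using
Proposition \ref{trunc} once more, we obtain $\int up\D\nu_k=0$. By
\eqref{hb}, $up\in P^t(\tau^+)$. Since $\mu\Le\mu^+\Le\tau^+$, the
function $up$ belongs to $P^t(\mu)$ and to $P^t(\mu^+)$. This implies
(iii), because $u$ is bounded.

(iv) Choose $q_n\to up$ in $L^t(\tau^+)$. Then $q_n\to\widehat{up}$
pointwise on $\varOmega$. Since $m|_\varOmega\ll\tau\Le\rho$, a
subsequence of $q_n$ converges to $Fp$ a.e.\ $[m]$ on $\varOmega$. Thus
$\widehat{up}=Fp$, and (iv) follows by continuity.
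\end{proof}

\subsection{A consistent system of functional calculi}
We now let the radius grow and glue together the homomorphisms given by
Lemma \ref{comp}\,(ii).

\begin{pro}\label{glue}
There are a Borel partition $\{\varDelta_i\}_{i\in I\cup\{0\}}$ of $\cbb$
and a contractive algebra homomorphism
$H^\infty(\varOmega)\ni F\mapsto\widetilde F\in L^\infty(\mu)$ such that
\begin{enumerate}
\item[(i)] $W_i\subseteq\varDelta_i\subseteq\overline{W_i}$ and
$\widetilde{\one_{W_i}}=\one_{\varDelta_i}$ for $i\in I$, and each
$\widetilde F$ vanishes on $\varDelta_0$,
\item[(ii)] $P^t(\mu)$ and $P^t(\mu^+)$ are invariant under
multiplication by each $\widetilde F$ and by each member of
$L^\infty(\mu|_{\varDelta_0})$,
\item[(iii)] the evaluation of $\widetilde Ff$ equals $F\hat f$ for
$F\in H^\infty(\varOmega)$ and $f\in P^t(\mu)$,
\item[(iv)] if $f\in P^t(\mu)$ and $\hat f=0$, then $f=0$ a.e.\ $[\mu]$
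off $\varDelta_0$,
\item[(v)] every atom of $\mu$ lies in $\varOmega\cup\varDelta_0$.
\end{enumerate}
\end{pro}
\begin{proof}
Take $\rho$ from Proposition \ref{dom} and apply Lemma \ref{comp} to
$\sigma=\rho_R$, for which $U=\varOmega\cap D_R$. Denote by $X\tr R$ the
corresponding set $X$, intersected with $D_R$. For
$F\in H^\infty(\varOmega)$, let $F\tr R$ be the function
$(F|_{\varOmega\cap D_R})^{\rho_R}$, extended by zero outside $D_R$.

{\sc Step 1.} If $R\Le R'$, then
\begin{align}\label{consist}
F\tr R=\one_{X\tr R}\,F\tr{R'}\quad\text{a.e.\ $[\rho]$},\qquad
F\in H^\infty(\varOmega).
\end{align}

Indeed, restriction to $D_R$ maps $P^1(\rho_{R'})$ into $P^1(\rho_R)$ and
preserves evaluations on $\varOmega\cap D_R$. Hence $F\tr{R'}-F\tr R$,
regarded as a member of $P^1(\rho_R)$, has evaluation zero. By Lemma
\ref{comp}\,(iii) it vanishes on $X\tr R$, which gives \eqref{consist}.

{\sc Step 2.} Construction of $\widetilde F$ and of the partition.

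Taking $F=1$ in \eqref{consist}, we see that the sets $X\tr R$ increase
with $R$ up to $\rho$-null sets. Put $Y=\bigcup_RX\tr R$. By
\eqref{consist}, the sequence $\{F\tr R\}_{R=1}^\infty$ is eventually
constant at $\rho$-almost every point. Let $\widetilde F$ be a Borel
version of its limit which is bounded by $\|F\|_\infty$. Then
$\widetilde F=F\tr R$ on $X\tr R$ and $\widetilde F=0$ off $Y$, both
a.e.\ $[\rho]$, and $F\mapsto\widetilde F$ is a contractive algebra
homomorphism into $L^\infty(\rho)$, hence into $L^\infty(\mu)$.

By Theorem \ref{thomson} and Lemma \ref{comp}\,(iii), a bounded Borel
function which vanishes a.e.\ $[\rho]$ on $X\tr R$ belongs to
$P^1(\rho_R)$ and has evaluation zero. Applying this to
$\widetilde F-F\tr R$, we find that $\widetilde F$ belongs to
$P^1(\rho_R)$ and has evaluation $F|_{\varOmega\cap D_R}$. By \eqref{ae},
\begin{align}\label{onOmega}
\widetilde F=F\quad\text{a.e.\ $[\rho]$ on }\varOmega.
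\end{align}

Each component of $\varOmega\cap D_R$ is contained in exactly one $W_i$.
By Theorem \ref{thomson} and Lemma \ref{comp}\,(i) and (ii), the
functions $(\one_{W_i})\tr R$, $i\in I$, are therefore characteristic
functions of disjoint subsets of the respective sets $\overline{W_i}$,
and the union of these subsets is $X\tr R$. Letting $R\to\infty$ and
using \eqref{onOmega}, we get $\widetilde{\one_{W_i}}=\one_{\varDelta_i}$,
where, up to $\rho$-null sets, the $\varDelta_i$ are disjoint, their
union is $Y$, and $W_i\subseteq\varDelta_i\subseteq\overline{W_i}$. As
$\overline{W_i}\cap W_j=\varnothing$ for $i\neq j$, we can modify the
$\varDelta_i$ by $\rho$-null sets so that the disjointness and the
inclusions hold exactly. Put
$\varDelta_0=\cbb\setminus\bigcup_{i\in I}\varDelta_i$.

{\sc Step 3.} Assertions (i)--(v) hold.

Assertion (i) is contained in Step 2. We have also seen there that
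$\widetilde F$, as well as every bounded Borel function vanishing off
$\varDelta_0$, belongs to all the spaces $P^1(\rho_R)$. Hence (ii) and
(iii) follow from \eqref{onOmega} and Proposition \ref{dom}\,(iii) and
(iv).

Let $f$ be as in (iv) and let $p_n\to f$ in $L^t(\mu)$. By Proposition
\ref{dom}\,(i), $p_n$ converges in $L^1(\rho_R)$ to some
$f_R\in P^1(\rho_R)$. Its evaluation is $\lim p_n=0$, so $f_R=0$ a.e.\
$[\rho]$ on $X\tr R$ by Lemma \ref{comp}\,(iii). Since $\mu\Le\rho$, we
have $f=f_R$ a.e.\ $[\mu]$ on $D_R$. This gives (iv).

Finally, an atom of $\mu$ is an atom of $\rho$. If it lies outside
$\varDelta_0$, then it lies in some $X\tr R$, and hence in $\varOmega$ by
Lemma \ref{comp}\,(iv).
\end{proof}

\section{The Structure of $P^t(\mu)$}
\subsection{Arbitrary measures}
We are ready for the main result.

\begin{thm}\label{main}
Let $\mu$ be a positive Borel measure on $\cbb$ with finite moments and
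let $1\Le t<\infty$. Let $W_i$, $i\in I\subseteq\nbb$, be the components
of $\varOmega=\varOmega_t(\mu)$. Then there is a Borel partition
$\{\varDelta_i\}_{i\in I\cup\{0\}}$ of $\cbb$ such that the measures
$\mu_i=\mu|_{\varDelta_i}$ have the following properties{\em :}
\begin{enumerate}
\item[(i)] $P^t(\mu)=L^t(\mu_0)\oplus\bigoplus_{i\in I}P^t(\mu_i)$ and
$P^t(\mu^+)=L^t(\mu_0^+)\oplus\bigoplus_{i\in I}P^t(\mu_i^+)$,
\item[(ii)] for $i\in I$, $\varOmega_t(\mu_i)=W_i$, this domain is simply
connected, and $W_i\subseteq\varDelta_i\subseteq\overline{W_i}$,
\item[(iii)] for $i\in I$, the map $f\mapsto\hat f|_{W_i}$ is injective
on $P^t(\mu_i)$,
\item[(iv)] the bounded point evaluations for $P^t(\mu)$ are exactly the
points of $\varOmega$ and the atoms of $\mu_0$.
\end{enumerate}
In particular, if $P^t(\mu)\neq L^t(\mu)$, then
$\varOmega\neq\varnothing$.
\end{thm}
\begin{proof}
Take the partition from Proposition \ref{glue}.

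(i) By Proposition \ref{glue}\,(i) and (ii), $P^t(\mu)$ is invariant
under multiplication by each $\one_{\varDelta_i}$. So it is the direct
sum of the spaces $\one_{\varDelta_i}P^t(\mu)=P^t(\mu_i)$,
$i\in I\cup\{0\}$. It also contains $L^\infty(\mu_0)$, whence
$P^t(\mu_0)=L^t(\mu_0)$. The same argument applies to $P^t(\mu^+)$.

(ii) Combine Proposition \ref{glue}\,(i) and (iii) with Lemma
\ref{split}.

(iii) If $f\in P^t(\mu_i)$, then $f=\one_{\varDelta_i}f$, and so
$\hat f=\one_{W_i}\hat f$. Thus $\hat f|_{W_i}=0$ implies $\hat f=0$, and
then $f=0$ by Proposition \ref{glue}\,(iv).

(iv) Atoms are obviously bounded point evaluations. Conversely, let
$\lambda\notin\varOmega$ be a bounded point evaluation, and let $\eta$ be
the sum of $\mu$ and the unit point mass at $\lambda$. The norms
$\|\cdot\|_{t,\mu}$ and $\|\cdot\|_{t,\eta}$ are equivalent on
polynomials, so $\varOmega_t(\eta)=\varOmega$. Proposition
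\ref{glue}\,(v) and (ii), applied to $\eta$, show that
$\one_{\{\lambda\}}\in P^t(\eta)$. If $p_n\to\one_{\{\lambda\}}$ in
$L^t(\eta)$, then $p_n(\lambda)\to1$ and
$\|p_n\|_{t,\mu}^t\to\mu(\{\lambda\})$. Since $\lambda$ is a bounded
point evaluation, $\mu(\{\lambda\})>0$. By Proposition \ref{glue}\,(v),
$\lambda\in\varDelta_0$.
\end{proof}

\subsection{Bounded functions}
We keep the notation of Theorem \ref{main}. The algebraic part of
Thomson's theorem extends as well, provided that at least one point of
the plane lies outside $\varOmega$.

\begin{thm}\label{hinf}
Suppose that $\varOmega\neq\cbb$ and $i\in I$. Then
$P^t(\mu_i)\cap L^\infty(\mu_i)$ is an algebra which is dense in
$P^t(\mu_i)$. Evaluation is an isometric algebra isomorphism and a
weak$^*$ homeomorphism of this algebra onto $H^\infty(W_i)$. In
particular, $P^t(\mu_i)$ contains no nontrivial characteristic function.
\end{thm}
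\begin{proof}
We extend members of $H^\infty(W_i)$ by zero to $\varOmega$. By
Proposition \ref{glue}, if $F\in H^\infty(W_i)$, then $\widetilde F$
belongs to $P^t(\mu_i)\cap L^\infty(\mu_i)$ and has evaluation $F$. Note
that
\begin{align}\label{wstar}
F_n\to F\text{ weak$^*$ in }H^\infty(W_i)\quad\Longrightarrow\quad
\widetilde{F_n}\to\widetilde F\text{ weak$^*$ in }L^\infty(\mu_i)
\end{align}
for sequences $\{F_n\}$. Indeed, $\{\widetilde{F_n}\}$ is bounded, and
each of its weak$^*$ cluster points is a weak cluster point in
$L^t(\mu_i)$. Such a point lies in $P^t(\mu_i)$ and has evaluation $F$,
so it equals $\widetilde F$ by Theorem \ref{main}\,(iii).

Since $W_i\neq\cbb$, there is a conformal bijection
$\psi\colon\dbb\to W_i$. Being univalent, $\psi$ belongs to the Hardy
space $H^{1/3}$ (cf.\ \cite[Theorem 3.16]{duren}). Let $\beta_n$ be the
outer function with $\beta_n(0)>0$ and boundary modulus
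$\min\{1,n/|\psi|\}$. Then $|\beta_n|\Le1$ and, by dominated convergence,
$\beta_n\to1$ pointwise on $\dbb$. The function $\beta_n\psi\in H^{1/3}$
has bounded boundary values, so it is bounded (cf.\ \cite[Theorem
2.11]{duren}). Put $b_n=\beta_n\circ\psi^{-1}$. If $k\in\nbb$ and
$\deg p\Le k$, then $b_n^kp\in H^\infty(W_i)$. By Proposition
\ref{glue}\,(iii) and Theorem \ref{main}\,(iii),
\begin{align*}
\widetilde{b_n^kp}=\widetilde{b_n^k}\,p.
\end{align*}
By \eqref{wstar}, the right-hand side converges to $p$ weakly in
$L^t(\mu_i)$ as $n\to\infty$. Hence the functions $\widetilde F$,
$F\in H^\infty(W_i)$, form a dense subspace of $P^t(\mu_i)$.

Now take $f\in P^t(\mu_i)\cap L^\infty(\mu_i)$. By Proposition
\ref{glue}, $fh\in P^t(\mu_i)$ and $\widehat{fh}=\hat f\hat h$ whenever
$h=\widetilde F$. By density, the same is true for all $h\in P^t(\mu_i)$.
Thus for each $\lambda\in W_i$ there is $C$ such that
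$|\hat f(\lambda)|^n\Le C\|f\|_\infty^n$ for all $n\in\nbb$. This shows
that $F:=\hat f$ is bounded by $\|f\|_\infty$. By Theorem
\ref{main}\,(iii), $f=\widetilde F$, whence
$\|f\|_\infty\Le\|F\|_\infty$. So evaluation is an isometric algebra
isomorphism onto $H^\infty(W_i)$.

The algebra $P^t(\mu_i)\cap L^\infty(\mu_i)$ is weak$^*$ closed. The two
unit balls are weak$^*$ compact and metrizable, so by \eqref{wstar} they
correspond homeomorphically. The Krein--\v Smulian theorem extends this
to the whole algebras. The last assertion holds because $W_i$ is
connected.
\end{proof}

As a result, the summands can be transplanted to the unit disc, where
results such as those of \cite{ars} are available.

\begin{cor}\label{disc}
Suppose that $\varOmega\neq\cbb$, $i\in I$ and $\phi\colon W_i\to\dbb$ is
a conformal bijection. Let $\eta$ be the image of $\mu_i$ under
$\widetilde\phi$. Then $\eta$ is supported in $\overline\dbb$,
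$\varOmega_t(\eta)=\dbb$, and the map $Th=h\circ\widetilde\phi$ is an
isometry of $P^t(\eta)$ onto $P^t(\mu_i)$ such that
$\widehat{Th}=\hat h\circ\phi$.
\end{cor}
\begin{proof}
The map $T$ is an isometry of $L^t(\eta)$ into $L^t(\mu_i)$, and
$Tq=\widetilde{q\circ\phi}$. Every member of $H^\infty(W_i)$ is the
pointwise limit of a bounded sequence of the form $q_n\circ\phi$. Hence
$TP^t(\eta)=P^t(\mu_i)$ by \eqref{wstar} and Theorem \ref{hinf}. The
equality $\widehat{Tq}=q\circ\phi$ gives
$\dbb\subseteq\varOmega_t(\eta)$ and the formula for $\widehat{Th}$. The
reverse inclusion holds because $|\widetilde\phi|\Le1$.
\end{proof}

\subsection{Spaces of entire functions}
If $\varOmega=\cbb$, then $P^t(\mu)$ is a Banach space of entire
functions. We show that it can split in one way only. A subset of $\cbb$
is called {\em discrete} if it has no accumulation point in $\cbb$.

\begin{pro}\label{entire}
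Let $\mu\in\mm$ and $\varOmega_t(\mu)=\cbb$. Suppose that
$\one_EP^t(\mu)\subseteq P^t(\mu)$ for a Borel set $E$ such that
$\mu(E)>0$ and $\mu(\cbb\setminus E)>0$. Then the support of $\mu$ is
discrete and $P^t(\mu)=L^t(\mu)$.
\end{pro}
\begin{proof}
By \eqref{ae}, the evaluation $F$ of $\one_E$ is a nonconstant entire
function and $F^2=F$ on the support of $\mu$. So the support is discrete.

Suppose that a nonzero $g\in L^{t'}(\mu)$ annihilates the polynomials.
Replacing $E$ by its complement if necessary, we may assume that
$\nu:=\one_Eg\mu\neq0$. This measure is annihilating. Choose an atom $a$
of $\mu$ outside $E$. The function $\cc\nu$ is meromorphic in $\cbb$, has
a pole, and is holomorphic near $a$. Hence there is a least $k\in\nbb$
such that $c:=\int(z-a)^{-k}\D\nu\neq0$. Expanding $p$ in powers of
$z-a$, we obtain
\begin{align*}
\int p\,(z-a)^{-k}\D\nu=c\,p(a).
\end{align*}
Both sides are continuous in the norm of $L^t(\mu)$. Letting $p$ tend to
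$\one_{\cbb\setminus E}\in P^t(\mu)$ gives $0=c$, a contradiction.
\end{proof}

\subsection{Criteria for density}
For compactly supported measures, density of the polynomials is
equivalent to the absence of analytic bounded point evaluations. In
general there is exactly one additional possibility.

\begin{cor}\label{tri}
If $\mu\in\mm$, then exactly one of the following conditions holds{\em :}
\begin{enumerate}
\item[(i)] $\varOmega_t(\mu)=\varnothing$ and $P^t(\mu)=L^t(\mu)$,
\item[(ii)] $\varOmega_t(\mu)\neq\varnothing$ and $P^t(\mu)\neq L^t(\mu)$,
\item[(iii)] $\varOmega_t(\mu)=\cbb$, $P^t(\mu)=L^t(\mu)$ and the support
of $\mu$ is discrete.
\end{enumerate}
\end{cor}
\begin{proof}
In view of Theorem \ref{main}, we need only consider the case in which
$\varOmega_t(\mu)\neq\varnothing$ and $P^t(\mu)=L^t(\mu)$. For $i\in I$,
the measure $\mu_i$ is not concentrated at one point, because
$\varOmega_t(\mu_i)\neq\varnothing$. Thus $P^t(\mu_i)=L^t(\mu_i)$
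contains a nontrivial characteristic function. Theorem \ref{hinf} forces
$\varOmega_t(\mu)=\cbb$, and Proposition \ref{entire} gives (iii).
\end{proof}

The additional case disappears after a change of weight. For measures on
$\rbb$, the following is the criterion of M.~Riesz and Mergelyan (cf.\
\cite{riesz,mer}). For compactly supported measures, it is Thomson's
dichotomy.

\begin{cor}\label{riesz}
If $\mu\in\mm$, then the following conditions are equivalent{\em :}
\begin{enumerate}
\item[(i)] the polynomials are dense in $L^t(\mu)$,
\item[(ii)] $\varOmega_t(\mu^-)=\varnothing$,
\item[(iii)] for every $\lambda\in\cbb$ which is not an atom of $\mu$,
\begin{align*}
\inf\Big\{\int\frac{|p(z)|^t}{(1+|z|)^t}\D\mu(z)\colon
p(\lambda)=1\Big\}=0.
\end{align*}
\end{enumerate}
\end{cor}
\begin{proof}
(i)$\Rightarrow$(ii) This is Lemma \ref{nond}.

(ii)$\Rightarrow$(i) Apply the second equality of Theorem
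\ref{main}\,(i) to $\mu^-$, and note that $(\mu^-)^+=\mu$.

(ii)$\Leftrightarrow$(iii) Condition (iii) says that every bounded point
evaluation for $P^t(\mu^-)$ is an atom. Use Theorem \ref{main}\,(iv) and
the countability of the set of atoms.
\end{proof}

\section{Cyclic Subnormal Operators}
\subsection{The analytic model}
In this section $t=2$. For $\mu\in\mm$, let $S_\mu$ be the closure in
$P^2(\mu)$ of multiplication by $z$ on polynomials. Its graph norm is
equivalent to $\|\cdot\|_{2,\mu^+}$, and therefore
\begin{align}\label{domain}
\dz{S_\mu}=P^2(\mu^+),\qquad S_\mu f=zf,\qquad
\widehat{S_\mu f}=z\hat f.
\end{align}
The description of the commutant given below extends the one known for
bounded operators, which is due to Yoshino \cite{yos} and Thomson
\cite{th}.

\begin{thm}\label{model}
Let $S$ be a closed cyclic subnormal operator. Then there are an open set
$\varOmega\subseteq\cbb$ with simply connected components $W_i$,
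$i\in I$, a measure $\mu_0\in\mm$, and reproducing kernel Hilbert spaces
$\hh_i$ of holomorphic functions on $W_i$ such that
\begin{enumerate}
\item[(i)] $S$ is unitarily equivalent to
$N_0\oplus\bigoplus_{i\in I}M_i$, where $N_0$ is the normal operator of
multiplication by $z$ in $L^2(\mu_0)$ and $M_i$ is multiplication by $z$
in $\hh_i$ with domain $\{F\in\hh_i\colon zF\in\hh_i\}$,
\item[(ii)] $\{\lambda\colon\bar\lambda\in\sigma_p(S^*)\}
=\varOmega\cup\sigma_p(N_0)$,
\item[(iii)] the commutant of $S$ is isometrically isomorphic to the
algebra $L^\infty(\mu_0)\oplus H^\infty(\varOmega)$ with the maximum
norm,
\item[(iv)] each $M_i$ is irreducible and not normal, and the polynomials
form a core of it.
\end{enumerate}
\end{thm}
\begin{proof}
Let $e$ be a cyclic vector of $S$ and let $E$ be the spectral measure of
a normal extension of $S$. Then $\mu:=\is{E(\cdot)e}{e}$ belongs to $\mm$
and $\|p(S)e\|=\|p\|_{2,\mu}$. The map $p(S)e\mapsto p$ extends to a
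unitary operator which carries $S$ to $S_\mu$. So we may assume that
$S=S_\mu$. We use the notation of Theorem \ref{main} and Proposition
\ref{glue}.

(i) By \eqref{domain} and the two equalities of Theorem \ref{main}\,(i),
$S_\mu=N_0\oplus\bigoplus_{i\in I}S_{\mu_i}$. By Theorem
\ref{main}\,(iii), evaluation identifies $P^2(\mu_i)$ with a reproducing
kernel Hilbert space $\hh_i$ of holomorphic functions on $W_i$. Under
this identification, $S_{\mu_i}\subseteq M_i$ by \eqref{domain}. To prove
equality, take $F\in\dz{M_i}$ and $\lambda\in W_i$. Put $G=(z-\lambda)F$
and choose $p_n\to G$ in $\hh_i$. By Lemma \ref{div}, the polynomials
$q_n=Q_\lambda p_n$ converge to $Q_\lambda G=F$, while
$(z-\lambda)q_n=p_n-p_n(\lambda)$ converges to $G$. Hence
$F\in\dz{S_{\mu_i}}$.

(ii) As the polynomials form a core, a vector $k$ belongs to the kernel
of $S^*-\bar\lambda$ if and only if $\is pk=p(\lambda)\is1k$ for all $p$.
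A nonzero such $k$ exists if and only if $\lambda$ is a bounded point
evaluation. The eigenvalues of $N_0$ are the atoms of $\mu_0$, so (ii)
follows from Theorem \ref{main}\,(iv).

(iii) Let $v\in L^\infty(\mu_0)$ and $F\in H^\infty(\varOmega)$. By
Proposition \ref{glue}\,(ii) and \eqref{domain}, multiplication by
$v+\widetilde F$ belongs to the commutant. Its norm is at most
$\max\{\|v\|_\infty,\|F\|_\infty\}$. Since $\widetilde1v=0$, Proposition
\ref{glue}\,(iii) gives $\hat v=0$. Thus $v+\widetilde F$ has evaluation
$F$, and the map $(v,F)\mapsto v+\widetilde F$ is an injective
homomorphism.

Conversely, let $A$ belong to the commutant and put $u=A1$. Then
$Ap=p(S)u$, so $Ap=up$ and $\widehat{Ap}=\hat up$ by \eqref{domain}.
Passing to the limit, we get $Af=uf$ and $\widehat{Af}=\hat u\hat f$ for
all $f\in P^2(\mu)$. Hence $A^n1=u^n$ has evaluation $\hat u^n$, and
$\|u^n\|_{2,\mu}\Le\|A\|^n\|1\|_{2,\mu}$ for all $n\in\nbb$. It follows
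that $u$ and $F:=\hat u$ are both bounded by $\|A\|$. By Proposition
\ref{glue}\,(iii) and (iv), $v:=u-\widetilde F$ vanishes off
$\varDelta_0$. Thus $u=v+\widetilde F$ and
$\max\{\|v\|_\infty,\|F\|_\infty\}\Le\|A\|$, which proves (iii).

(iv) The polynomials form a core because $M_i=S_{\mu_i}$. An orthogonal
projection in the commutant of $M_i$, extended by zero, belongs to the
commutant of $S$. By the proof of (iii), it acts on $\hh_i$ as
multiplication by an idempotent of $H^\infty(W_i)$, that is, by $0$ or
$1$. Finally, the reproducing kernels of $\hh_i$ are eigenvectors of
$M_i^*$ with uncountably many eigenvalues. Since $\hh_i$ is separable,
$M_i$ is not normal.
\end{proof}

\begin{cor}
A closed cyclic subnormal operator $S$ is normal if and only if
$\sigma_p(S^*)$ has empty interior. If $S$ has no nonzero reducing
subspace on which it is normal, then the eigenvectors of $S^*$ span a
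dense subspace, and $S$ is unitarily equivalent to multiplication by $z$
in a Hilbert space of holomorphic functions on the open set
$\{\lambda\colon\bar\lambda\in\sigma_p(S^*)\}$.
\end{cor}
\begin{proof}
By Theorem \ref{model}, both conditions of the first assertion are
equivalent to $\varOmega=\varnothing$. Under the hypothesis of the second
assertion, $\mu_0=0$.
\end{proof}

\subsection{\label{exs}Examples}
The first two examples are classical. They show that the assumption
$\varOmega\neq\cbb$ cannot be removed from Theorem \ref{hinf}.

\begin{exa}
Let $\mu$ be an N-extremal solution of an indeterminate Hamburger moment
problem. Then $\varOmega_2(\mu)=\cbb$ and $P^2(\mu)=L^2(\mu)$ (cf.\
\cite[Chapter 2]{akh}). Thus case (iii) of Corollary \ref{tri} occurs,
and $P^2(\mu)$ contains all characteristic functions. The operator
$S_\mu$, which is symmetric but not selfadjoint, is nevertheless
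irreducible by Theorem \ref{model}.
\end{exa}

\begin{exa}
If $\mu=e^{-|z|^2}m$, then $\varOmega_2(\mu)=\cbb$, $P^2(\mu)$ is the
Segal--Bargmann space and $S_\mu$ is the creation operator. The algebra
$P^2(\mu)\cap L^\infty(\mu)$ consists of constants, so it is not dense.
\end{exa}

The last example shows that simple connectivity of the components is the
only restriction on the set $\varOmega$.

\begin{exa}
Let $G$ be a nonempty proper open subset of $\cbb$ with simply connected
components. There is an increasing sequence of polynomially convex
compact sets $K_n\subseteq G$ whose interiors cover $G$. Let $\{a_n\}$ be
a sequence in which each point of a countable dense subset of
$\cbb\setminus G$ occurs infinitely often, and which has no other terms.
Choose $p_n$ with $p_n(a_n)=1$ and $|p_n|\Le1/n$ on $K_n$. Then choose
$c_k>0$ such that
\begin{align*}
c_k\int_{K_k}\Big(\omega^k+\sum_{n=1}^k|p_n|^t\Big)\D m\Le2^{-k},
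\quad k\in\nbb,
\end{align*}
and put $\mu=\sum_kc_k\,m|_{K_k}$. Clearly $\mu\in\mm$, and
$G\subseteq\varOmega_t(\mu)$ by the mean value property. Since
$\|p_n\|_{t,\mu}^t\Le n^{-t}+2^{-n}$, no $a_n$ is a bounded point
evaluation. As $\varOmega_t(\mu)$ is open, it follows that
$\varOmega_t(\mu)=G$.
\end{exa}

\begin{thebibliography}{99}
\bibitem{akh} N. I. Akhiezer, {\em The classical moment problem and some
related questions in analysis}, Oliver \& Boyd, Edinburgh, 1965.

\bibitem{ars} A. Aleman, S. Richter, C. Sundberg, Nontangential limits in
$\mathcal P^t(\mu)$-spaces and the index of invariant subspaces, {\em
Ann. of Math.} {\bf 169} (2009), 449--490.

\bibitem{stein} {\em Approximation in the mean and bounded point
evaluations on reduced Stein curves}, preprint, 2026, arXiv:2612.10102.

\bibitem{b-p} S. Biswas, M. Putinar, Approximation in the mean on
rational curves, arXiv:2112.08504.

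\bibitem{br79} J. E. Brennan, Point evaluations, invariant subspaces and
approximation in the mean by polynomials, {\em J. Funct. Anal.} {\bf 34}
(1979), 407--420.

\bibitem{br06} J. E. Brennan, Thomson's theorem on mean-square polynomial
approximation, {\em St. Petersburg Math. J.} {\bf 17} (2006), 217--238.

\bibitem{br08} J. E. Brennan, The structure of certain spaces of analytic
functions, {\em Comput. Methods Funct. Theory} {\bf 8} (2008), 625--640.

\bibitem{bjjs} P. Budzy\'nski, Z. J. Jab{\l}o\'nski, I. B. Jung, J.
Stochel, Unbounded subnormal weighted shifts on directed trees,
arXiv:1105.3641.

\bibitem{con} J. B. Conway, {\em The theory of subnormal operators},
Math. Surveys Monogr. 36, Amer. Math. Soc., Providence, 1991.

\bibitem{c-e} J. B. Conway, N. Elias, Analytic bounded point evaluations
for spaces of rational functions, {\em J. Funct. Anal.} {\bf 117} (1993),
1--24.

\bibitem{c-y} J. B. Conway, L. Yang, Approximation in the mean by
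rational functions, arXiv:1904.06446.

\bibitem{duren} P. L. Duren, {\em Theory of $H^p$ spaces}, Academic
Press, New York, 1970.

\bibitem{gam} T. W. Gamelin, {\em Uniform algebras}, Prentice-Hall,
Englewood Cliffs, 1969.

\bibitem{mer} S. N. Mergelyan, Weighted approximations by polynomials,
{\em Uspekhi Mat. Nauk} {\bf 11} (1956), no. 5, 107--152.

\bibitem{riesz} M. Riesz, Sur le probl\`eme des moments et le
th\'eor\`eme de Parseval correspondant, {\em Acta Sci. Math. (Szeged)}
{\bf 1} (1923), 209--225.

\bibitem{StSz} J. Stochel, F. H. Szafraniec, On normal extensions of
unbounded operators. III. Spectral properties, {\em Publ. RIMS, Kyoto
Univ.} {\bf 25} (1989), 105--139.

\bibitem{sz} F. H. Szafraniec, Normals, subnormals and an open question,
{\em Oper. Matrices} {\bf 4} (2010), 485--510.

\bibitem{th} J. E. Thomson, Approximation in the mean by polynomials,
{\em Ann. of Math.} {\bf 133} (1991), 477--507.

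\bibitem{trent} T. T. Trent, $H^2(\mu)$ spaces and bounded point
evaluations, {\em Pacific J. Math.} {\bf 80} (1979), 279--292.

\bibitem{yos} T. Yoshino, Subnormal operator with a cyclic vector, {\em
T\^ohoku Math. J.} {\bf 21} (1969), 47--55.
\end{thebibliography}
\end{document}
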